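\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill\rule{4pt}{7pt}}
\newcommand{\DU}{\mathcal{DU}}
\newcommand{\UD}{\mathcal{UD}}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf From $4123$-avoiding alternating permutations\\[1mm]
to Young tableaux by a substitution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm

\noindent{\bf Abstract.}
Xu and Yan proved that the $4123$-avoiding down-up alternating permutations of
lengths $2n$ and $2n-1$ are in bijection with the standard Young tableaux of
shape $(n,n,n)$ and the shifted standard Young tableaux of shape $(n+1,n,n-1)$,
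respectively. We give a short direct proof. Row insertion turns a
$4123$-avoiding permutation into a plane walk, and a substitution turns the walk
of a down-up permutation into a Yamanouchi word. The statistics in the theorems
of Xu and Yan are read off from the walk, as are all the left-to-right maxima.

\noindent{\sc Key words}: alternating permutation, pattern avoidance, row
insertion, standard Young tableau, shifted standard Young tableau.\\
\noindent{\sc AMS Mathematical Subject Classifications}: 05A05, 05A19.

\section{Introduction}

Let $\mathcal S_n$ be the set of permutations of $[n]=\{1,2,\ldots,n\}$. We call
$\pi=\pi_1\pi_2\ldots\pi_n\in\mathcal S_n$ {\em down-up} if
$\pi_1>\pi_2<\pi_3>\cdots$, and {\em up-down} if $\pi_1<\pi_2>\pi_3<\cdots$.
A word with distinct letters {\em avoids} a permutation $\tau$ if none of its
subsequences has the same relative order as $\tau$. We write
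$\mathcal S_n(\tau)$ for the set of permutations of $[n]$ avoiding $\tau$, and
$\DU_n(\tau)$ and $\UD_n(\tau)$ for its down-up and up-down members.

Alternating permutations avoiding a pattern of length four were first counted
by Lewis, who treated $1234$ by a variant of the RSK algorithm \cite{Lewis1} and
$2143$ by generating trees \cite{Lewis2}. Xu and Yan \cite{XY} settled several
of his conjectures by finding bijections
\[
\begin{array}{lcl}
\DU_{2n}(4123)&\longleftrightarrow&\mbox{standard Young tableaux of shape }(n,n,n),\\
\DU_{2n-1}(4123)&\longleftrightarrow&\mbox{shifted standard Young tableaux of shape }(n+1,n,n-1),
\end{array}
\]
from which they derived the up-down cases. Their maps are recursive. Two entries
are added at a time, and a set-valued statistic is followed through a case
analysis for the permutations, for the words encoding the tableaux, and for the
inverse map. Later, Gowravaram and Jagadeesan \cite{GJ} and Yan \cite{Yan}
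extended the Wilf-equivalences of Backelin, West and Xin \cite{BWX} to
alternating permutations. For instance, $|\UD_n(3214)|=|\UD_n(1234)|$ is a case
of the theorem in \cite{Yan}; with \cite{Lewis1} and reversal, it gives another
way to count $\DU_{2n}(4123)$.

Here we prove the theorems of Xu and Yan, with their statistics, in two steps.
We first encode every $4123$-avoiding permutation, alternating or not, by a walk
with unit steps in the wedge $p\ge q\ge0$. A standard Young tableau of shape
$(n,n,n)$ is also a walk in this wedge, with steps $(1,0)$, $(0,1)$ and
$(-1,-1)$. The walk of a down-up permutation descends in zigzags, and the second
step straightens the zigzags into diagonals. The statistics play no part in the
proof of bijectivity. The only outside fact on which the bijections depend is
that row insertion can be undone.

The first step adapts known ideas. It is the Stanley--Sundaram correspondence
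between matchings and oscillating tableaux (see \cite{CDDSY,Sundaram}, and
\cite{Kra} for its form on Ferrers boards), applied to the board cut out by the
left-to-right maxima. Passing to a shorter pattern on a board is the method of
\cite{BW,BWX}, and Bloom and Elizalde \cite{BE} use the smallest board containing
a permutation to count $1342$-avoiding permutations. Yan, Wang and Zhou
\cite{YWZ} use oscillating tableaux to follow the peaks of pattern-avoiding
involutions. Our contribution is the substitution (\ref{sub}), which leads from
this encoding directly to tableaux with three rows.

Section 2 contains the proof for down-up permutations. In Section 3 we deduce
the results for up-down permutations, following \cite{XY}.

\section{$4123$-avoiding down-up alternating permutations}

We begin with definitions, keeping the notation of \cite{XY} for the statistics.
A {\em tableau} is a filling of a Young diagram with distinct integers that
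increase along rows and down columns. It is {\em standard} if its entries are
$1,2,\ldots,m$ for some $m$. {\em Shifted} tableaux are defined in the same way,
with row $i$ of the diagram moved $i-1$ places to the right.

A word on $\{1,2,3\}$ has {\em type} $(n_1,n_2,n_3)$ if it contains $n_i$ letters
$i$. Consider the condition that the $j$th $1$ precedes the $j$th $2$, and the
$j$th $2$ precedes the $j$th $3$, whenever the two letters exist. A word
satisfying it is a {\em Yamanouchi word} if its type is $(n,n,n)$, and a
{\em skew Yamanouchi word} if its type is $(n-1,n,n+1)$. Let $\alpha(w)$ be the
number of letters of $w$ before its first $3$, and put
\begin{align*}
\mathcal A(\pi)&=\{0\}\cup\{k: 1\le k\le\pi_1-2,\ k\mbox{ is to the left of }k+1\mbox{ in }\pi\},\\
\mathcal B(w)&=\{0\}\cup\{k: 1\le k\le\alpha(w)-2,\ w_kw_{k+1}=12\}.
\end{align*}

We regard letters as steps in the plane:
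\[
1=(1,0),\qquad 2=(0,1),\qquad \bar1=(-1,0),\qquad \bar2=(0,-1),\qquad 3=(-1,-1).
\]
A {\em walk} is a word whose path leads from the origin back to the origin inside
the wedge $R=\{(p,q):p\ge q\ge0\}$. A prefix of type $(n_1,n_2,n_3)$ ends at
$(n_1-n_3,n_2-n_3)$, which lies in $R$ exactly when $n_1\ge n_2\ge n_3$. So the
walks on $\{1,2,3\}$ are precisely the Yamanouchi words.

To {\em insert} a new number $x$ into a tableau, put it in the first row in place
of the smallest entry larger than $x$, and insert that entry into the next row
by the same rule. A number that finds no larger entry creates a box at the end
of the row. Insertion can be undone: given a tableau and a corner box, there is
exactly one insertion that produces this tableau and creates this box
\cite[Section 1.1]{Fulton}. We say that undoing it {\em ejects} the inserted
number. If the box is in the first row, the ejected number is its entry.

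For a word $u$ with distinct letters, let $P(u)$ be obtained by inserting its
letters {\em from right to left} into the empty tableau. The following properties
are classical (see \cite{Fulton,Schensted}); we include the proof, which is brief
for two rows.

\begin{lemma}\label{ins}
Let $u$ be a word with distinct letters.
\begin{itemize}
\item[{\upshape(i)}] Deleting the largest letter of $u$ deletes its box from
$P(u)$ and changes nothing else.
\item[{\upshape(ii)}] $P(u)$ has at most two rows if and only if $u$ avoids $123$.
\item[{\upshape(iii)}] If $u=xy\ldots$ avoids $123$, then $x<y$ if and only if
the insertions of $x$ and $y$ create boxes in rows $2$ and $1$, respectively.
\item[{\upshape(iv)}] If $u$ avoids $123$ and contains $k$ and $k+1$, then $k$ is
to the left of $k+1$ if and only if they lie in rows $1$ and $2$ of $P(u)$,
respectively.
\end{itemize}
\end{lemma}

\pf (i) The largest letter displaces nothing, and the other letters move as if
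its box were vacant.

(ii) Say that a letter is {\em bumped} when it leaves the first row. Then $P(u)$
has at most two rows if and only if
\begin{equation}\label{inc}
\mbox{letters are bumped in increasing order.}
\end{equation}
Suppose that $x>y>z$ are inserted in this order. Once $y$ has been inserted, a
letter larger than $y$ has been bumped: either $x$, or a letter bumped by $y$.
Afterwards a letter at most $y$ is bumped: either $y$, or a letter bumped by $z$.
So (\ref{inc}) fails. Conversely, suppose that $x'$ bumps $x$, and later $y'$
bumps $y<x$. If $y$ was inserted after $x$, then $y'yx$ is an occurrence of $123$
in $u$. Otherwise $y$ was in the first row when $x'$ bumped $x$, so $y<x'$, and
$y'x'x$ is an occurrence.

(iii) If $x<y$, then $x$ bumps a letter at most $y$, so by (\ref{inc}) $y$ bumped
nothing. Conversely, if $y$ bumps nothing, it ends the first row, and $x$ can
bump a letter only if $x<y$.

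(iv) If $k+1$ is inserted before $k$, it is bumped at the latest by $k$, and then
$k$ is never bumped, by (\ref{inc}). If $k$ is inserted first and stays in the
first row, no later letter can bump $k+1$. \qed

We now encode permutations by walks. Cut $\pi\in\mathcal S_N$ before each
{\em left-to-right maximum}, that is, each entry larger than all earlier ones.
This gives {\em blocks} $\pi^{(1)},\ldots,\pi^{(r)}$ with first entries
$m_1<\cdots<m_r=N$. Put $m_0=0$. For $j=1,\ldots,r$ in turn, make the following
moves, one entry at a time:
\begin{center}
{\em admit} $m_{j-1}+1,\ldots,m_j$; then {\em discard} the entries of $\pi^{(j)}$
from left to right.
\end{center}
For $0\le t\le 2N$, let $u_t$ be the subsequence of $\pi$ formed by the entries
admitted but not discarded in the first $t$ moves. Each move either adds a new
largest letter to this subsequence or removes its first letter. By Lemma
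\ref{ins}(i) and the definition of $P$,
\begin{equation}\label{moves}
\begin{array}{l}
\mbox{an admission appends the admitted entry to a row of $P(u_t)$;}\\
\mbox{a discard undoes an insertion, ejecting the discarded entry.}
\end{array}
\end{equation}

Moreover, {\em $\pi$ avoids $4123$ if and only if every $u_t$ avoids $123$}.
Indeed, just after $m_j$ is admitted, the subsequence consists of $m_j$ and all
smaller entries to its right, and every $u_t$ is contained in one of these $r$
words. An occurrence of $123$ in such a word forms a $4123$ with $m_j$.
Conversely, the first entry of an occurrence of $4123$ may be replaced by the
first entry of its block.

For $\pi\in\mathcal S_N(4123)$, the shapes of the tableaux $P(u_t)$ therefore have
at most two rows. Viewed as points of $R$, they trace a walk $W(\pi)$, with a
letter $i$ when row $i$ gains a box and a letter $\bar i$ when it loses one.

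\begin{lemma}\label{walk}
For $N\ge1$, the map $W$ is a bijection from $\mathcal S_N(4123)$ to the set of
walks of length $2N$ of the form
\begin{equation}\label{form}
d_1\,(1s_1)\;d_2\,(1s_2)\cdots d_r\,(1s_r),
\end{equation}
where each $d_j$ is a possibly empty word on $\{1,2\}$ and each $s_j$ is a word
on $\{\bar1,\bar2\}$ beginning with $\bar1$. The word $s_j$ records the
discarding of $\pi^{(j)}$.
\end{lemma}

\pf When $m_j$ is admitted, it is both the first and the largest letter of the
subsequence. Its admission and discarding thus give $1\bar1$, and $W(\pi)$ has
the form (\ref{form}).

Given any walk of this form, build tableaux
$\emptyset=T_0,T_1,\ldots,T_{2N}=\emptyset$ as follows. At a letter $i$, append
the least unused positive integer to row $i$. At a letter $\bar i$, undo an
insertion from the last box of row $i$, and write down the ejected number. These
operations are possible because the walk stays in $R$, and the numbers written
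form a permutation $\pi\in\mathcal S_N$. By (\ref{moves}), this procedure
recovers each $4123$-avoiding permutation from its walk. Hence $W$ is injective.

For an arbitrary walk (\ref{form}), each $s_j$ begins by ejecting the number just
appended to the first row, which is the largest used so far. So $s_j$ writes
exactly one block of $\pi$, and numbers enter and leave the tableaux in the order
in which they are admitted and discarded for $\pi$. Going backwards from
$T_{2N}=P(u_{2N})=\emptyset$ and using (\ref{moves}), we get $T_t=P(u_t)$ for all
$t$. By Lemma \ref{ins}(ii), every $u_t$ avoids $123$. Thus $\pi$ avoids $4123$,
and $W(\pi)$ is the given walk. \qed

\begin{lemma}\label{alt}
A permutation $\pi\in\mathcal S_N(4123)$ is down-up if and only if each $s_j$ in
$W(\pi)$ has the form $(\bar1\bar2)^k$ or $(\bar1\bar2)^{k-1}\bar1\bar1$, except
that $s_r$ has the form $(\bar1\bar2)^{k-1}\bar1$ when $N$ is odd. Here $k\ge1$
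depends on $j$.
\end{lemma}

\pf There is an ascent between any two consecutive blocks. So $\pi$ is down-up if
and only if all blocks are down-up and all but possibly the last have even
length. By Lemma \ref{ins}(iii), the ascents of $\pi^{(j)}$ correspond to the
factors $\bar2\bar1$ of $s_j$. As $s_j$ begins with $\bar1$, the block is down-up
exactly when $s_j$ is $\bar1(\bar2\bar1)^{k-1}$ followed by at most one letter.
\qed

The main theorem now takes one substitution.

\begin{theorem}\label{phi}
For $n\ge1$, there is a bijection $\phi$ from $\DU_{2n}(4123)$ to the set of
Yamanouchi words of type $(n,n,n)$ such that $\alpha(\phi(\pi))=\pi_1$ and
$\mathcal B(\phi(\pi))=\mathcal A(\pi)$.
\end{theorem}

\pf Obtain $\phi(\pi)$ from $W(\pi)$ by replacing each factor $1s_j$ according to
the rule
\begin{equation}\label{sub}
1(\bar1\bar2)^k\ \longleftrightarrow\ 1\,3^k,\qquad\qquad
1(\bar1\bar2)^{k-1}\bar1\bar1\ \longleftrightarrow\ 2\,3^k.
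\end{equation}
The words of the first pair both have displacement $(1-k,-k)$, and those of the
second both have displacement $(-k,1-k)$. Along any of the four paths, each of
$q$ and $p-q$ attains its minimum at an endpoint, so the path lies in $R$
whenever its endpoints do. Hence the rule takes walks to walks in both
directions. It also preserves the number of letters from $\{1,2\}$.

A Yamanouchi word begins with $1$ and ends with $3$, so it factors uniquely as
\[
d_1\,(c_13^{k_1})\;d_2\,(c_23^{k_2})\cdots d_r\,(c_r3^{k_r}),
\]
with $d_j$ a word on $\{1,2\}$, $c_j\in\{1,2\}$ and $k_j\ge1$. It therefore comes
from exactly one walk of the kind described in Lemma \ref{alt}. By Lemma
\ref{walk}, $\phi$ is a bijection.

Finally, $d_1$ records the admission of $1,2,\ldots,\pi_1-1$, so
$\alpha(\phi(\pi))=\pi_1$. Its $k$th letter is the row of $k$ in $P(u)$, where $u$
is the subsequence of $\pi$ formed by these entries. Lemma \ref{ins}(iv) now gives
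$\mathcal B(\phi(\pi))=\mathcal A(\pi)$. \qed

\begin{example}\upshape
The permutation $\pi=63758142$ has blocks $63$, $75$ and $8142$. Just after $6$,
$7$ and $8$ are admitted, the tableaux are
\[
P(635142)=\begin{matrix}1&3&5&6\\2&4\end{matrix}\,,\qquad
P(75142)=\begin{matrix}1&4&5&7\\2\end{matrix}\,,\qquad
P(8142)=\begin{matrix}1&4&8\\2\end{matrix}\,.
\]
We find
\[
W(\pi)=12121\,(1\bar1\bar2)\,(1\bar1\bar1)\,(1\bar1\bar2\bar1\bar1),\qquad
\phi(\pi)=12121\,(13)\,(23)\,(233).
\]
The recursion of \cite{XY} assigns the same word to this permutation.
\end{example}

For odd length, only the last block is treated differently.

\begin{theorem}\label{psi}
For $n\ge1$, there is a bijection $\psi$ from $\DU_{2n-1}(4123)$ to the set of
skew Yamanouchi words of type $(n-1,n,n+1)$ such that $\alpha(\psi(\pi))=\pi_1$
and $\mathcal B(\psi(\pi))=\mathcal A(\pi)$.
\end{theorem}

\pf Remove the last factor $1s_r=1(\bar1\bar2)^{k-1}\bar1$ from $W(\pi)$, apply
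(\ref{sub}) to the other factors $1s_j$, and call the result $v$. Put
$\psi(\pi)=v\,2\,3^{k+1}$.

The removed factor has the same displacement as $3^{k-1}$, and both paths lie in
$R$ whenever their endpoints do. So, as in Theorem \ref{phi}, $\pi\mapsto(v,k)$
is a bijection onto the pairs with $k\ge1$ for which $v3^{k-1}$ is a Yamanouchi
word of type $(n-1,n-1,n-1)$. In a skew Yamanouchi word, the last $2$ follows all
the $1$'s and precedes the last two $3$'s. Such a word is thus uniquely of the
form $v\,2\,3^{k+1}$ with $k\ge1$. The remaining conditions do not involve these
three letters, and say exactly that $v3^{k-1}$ is a Yamanouchi word. Hence $\psi$
is a bijection.

The word $\psi(\pi)$ again begins with $d_1$, a letter from $\{1,2\}$, and a $3$.
So the statistics are read from $d_1$ as before. \qed

It remains to write the words as tableaux.

\begin{theorem}\label{tab}
For $n\ge1$, there are bijections from $\DU_{2n}(4123)$ to the standard Young
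tableaux of shape $(n,n,n)$, and from $\DU_{2n-1}(4123)$ to the shifted standard
Young tableaux of shape $(n+1,n,n-1)$. In both cases, the first row of the
tableau of $\pi$ ends with $3n-\pi_1$. More generally, for $1\le i\le n$, its
$i$th entry from the right is $3n+1-i-\max(\pi_1,\ldots,\pi_{2i-1})$.
\end{theorem}

\pf Given a word of type $(n,n,n)$ or $(n-1,n,n+1)$, list the positions of its
$1$'s, $2$'s and $3$'s in three increasing, left-justified rows. The word is
Yamanouchi, or skew Yamanouchi, exactly when the columns increase. Rotate the
array by a half-turn and replace each entry $e$ by $3n+1-e$. This is a bijection
onto the tableaux of the stated shape, and we compose it with $\phi$ or $\psi$.

If $\pi_{2i-1}$ lies in the $j$th block, the $i$th $3$ of the word lies in the
$j$th run of $3$'s. It is preceded by $m_j=\max(\pi_1,\ldots,\pi_{2i-1})$ letters
from $\{1,2\}$, so its position is $i+m_j$. \qed

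\section{$4123$-avoiding up-down alternating permutations}

The up-down cases follow from Theorem \ref{tab} by moving one box. This deduction
is that of Xu and Yan \cite{XY}, and we give it for both parities at once.

\begin{theorem}\label{ud}
For $n\ge1$, the set $\UD_{2n+1}(4123)$ is in bijection with the standard Young
tableaux of shape $(n+1,n,n-1)$. For $n\ge2$, the set $\UD_{2n}(4123)$ is in
bijection with the shifted standard Young tableaux of shape $(n+2,n,n-2)$.
\end{theorem}

\pf A permutation $\pi\in\mathcal S_{N+1}$ is determined by $a=\pi_1$ and the
permutation $\sigma\in\mathcal S_N$ with the same relative order as
$\pi_2\ldots\pi_{N+1}$. We have $\pi_1<\pi_2$ exactly when $a\le\sigma_1$, and then
$\pi_2$ can replace $\pi_1$ in any occurrence of $4123$. So $\UD_{N+1}(4123)$
corresponds to the pairs $(a,\sigma)$ with $\sigma\in\DU_N(4123)$ and
$1\le a\le\sigma_1$.

Take $N=2n$ or $N=2n-1$, let $T$ be the tableau of $\sigma$, and put $b=3n+1-a$.
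By Theorem \ref{tab}, the condition on $a$ says that $b\le3n$ and that $b$ exceeds
the last entry of the first row of $T$. Delete the entry $3n$, which ends the
third row, add $1$ to every entry that is at least $b$, and append $b$ to the
first row. The result is a standard tableau of the required shape. Conversely,
from any tableau of that shape we recover $b$ and $T$ by removing the last entry
$b$ of the first row, subtracting $1$ from the larger entries, and appending $3n$
to the third row. \qed

We close with the equalities conjectured by Lewis and proved in \cite{XY}.

\begin{theorem}
For $n\ge1$,
\begin{gather*}
|\UD_{2n}(1432)|=|\UD_{2n}(4123)|=|\UD_{2n}(1234)|=\frac{2(3n)!}{n!\,(n+1)!\,(n+2)!},\\
|\UD_{2n+1}(1432)|=|\UD_{2n+1}(2143)|,\qquad
|\UD_{2n+1}(4123)|=|\UD_{2n+1}(1234)|.
\end{gather*}
\end{theorem}

\pf Lewis \cite{Lewis1,Lewis2} showed that $\UD_{2n}(1234)$, $\UD_{2n+1}(1234)$
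and $\UD_{2n+1}(2143)$ are equinumerous with the standard tableaux of shape
$(n,n,n)$, of shape $(n+1,n,n-1)$ and of shifted shape $(n+2,n+1,n)$,
respectively. The first of these numbers is the displayed quotient, by the hook
length formula. Replacing each entry $x$ by $N+1-x$ gives
$|\UD_N(1432)|=|\DU_N(4123)|$. Theorems \ref{tab} and \ref{ud} then give
everything except the value of $|\UD_{2n}(4123)|$.

This value is $1$ for $n=1$. For $n\ge2$, use Theorem \ref{ud} and the formula
\[
\frac{(\lambda_1+\lambda_2+\lambda_3)!}{\lambda_1!\,\lambda_2!\,\lambda_3!}
\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}
\]
for the number of shifted standard tableaux of shape $\lambda$ \cite{Thrall}. At
$\lambda=(n+2,n,n-2)$ it equals the same quotient. \qed

\begin{thebibliography}{99}
\small

\bibitem{BW} E. Babson and J. West, The permutations $123p_4\ldots p_m$ and
$321p_4\ldots p_m$ are Wilf-equivalent, {\em Graphs Combin.} 16 (2000), 373--380.

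\bibitem{BWX} J. Backelin, J. West and G. Xin, Wilf-equivalence for singleton
classes, {\em Adv. in Appl. Math.} 38 (2007), 133--148.

\bibitem{BE} J. Bloom and S. Elizalde, Pattern avoidance in matchings and
partitions, arXiv:1211.3442.

\bibitem{CDDSY} W.Y.C. Chen, E.Y.P. Deng, R.R.X. Du, R.P. Stanley and C.H. Yan,
Crossings and nestings of matchings and partitions, {\em Trans. Amer. Math. Soc.}
359 (2007), 1555--1575.

\bibitem{Fulton} W. Fulton, {\em Young Tableaux}, Cambridge University Press, 1997.

\bibitem{GJ} N. Gowravaram and R. Jagadeesan, Beyond alternating permutations:
pattern avoidance in Young diagrams and tableaux, arXiv:1301.6796.

\bibitem{Kra} C. Krattenthaler, Growth diagrams, and increasing and decreasing
chains in fillings of Ferrers shapes, {\em Adv. in Appl. Math.} 37 (2006), 404--431.

\bibitem{Lewis1} J.B. Lewis, Pattern avoidance for alternating permutations and
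Young tableaux, {\em J. Combin. Theory Ser. A} 118 (2011), 1436--1450.

\bibitem{Lewis2} J.B. Lewis, Generating trees and pattern avoidance in alternating
permutations, {\em Electron. J. Combin.} 19(1) (2012), P21.

\bibitem{Schensted} C. Schensted, Longest increasing and decreasing subsequences,
{\em Canad. J. Math.} 13 (1961), 179--191.

\bibitem{Sundaram} S. Sundaram, The Cauchy identity for $Sp(2n)$, {\em J. Combin.
Theory Ser. A} 53 (1990), 209--238.

\bibitem{Thrall} R.M. Thrall, A combinatorial problem, {\em Michigan Math. J.} 1
(1952), 81--88.

\bibitem{XY} Y. Xu and S.H.F. Yan, Alternating permutations with restrictions and
standard Young tableaux, {\em Electron. J. Combin.} 19(2) (2012), P49.

\bibitem{Yan} S.H.F. Yan, On Wilf equivalence for alternating permutations,
{\em Electron. J. Combin.} 20(3) (2013), P58.

\bibitem{YWZ} S.H.F. Yan, L. Wang and R.D.P. Zhou, On refinements of
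Wilf-equivalence for involutions, arXiv:2212.01800.

\end{thebibliography}

\end{document}
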